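# A SHORT PROOF OF THE EXISTENCE OF OPTIMAL SINGULAR CONTROLS UNDER STATE CONSTRAINTS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Budhiraja and Ross that discounted singular control problems with conic state constraints have optimal controls. Controls are recorded at rational times and allowed to take the value infinity. They then form a compact space, on which the hypotheses of the theorem make the cost lower semicontinuous. No time change, Skorohod topology, martingale problem or moment estimate on the minimizing sequence is needed.

*AMS subject classifications.* 93E20, 49J30, 60B10.

*Key words and phrases.* Singular control, state constraints, compactification, Helly's theorem.

**1. Introduction.** We study the problem of keeping a multidimensional Brownian motion in a closed convex cone, at least discounted cost, by a control whose increments lie in a second cone [see (2) and (3)]. Such problems arise as workload formulations of Brownian control problems for queueing networks [1, 9]. Budhiraja and Ross ([4], Theorem 2.3) proved that an optimal control exists, with no convexity assumption on the running cost. Our aim is an elementary proof of their theorem in its full generality.

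The obstacle is that a minimizing sequence need not be tight in the usual Skorohod topology. For convex costs one can use Komlós-type arguments instead (cf. [12]). Without state constraints, Haussmann and Suo [10] obtained existence in the Meyer–Zheng topology. The proof in [4] first reduces the problem to continuous controls by means of a Skorohod map. It then stretches time as in [11], uses a moment estimate to undo the stretching in the limit, and identifies the limiting Brownian motion by a martingale problem and optional sampling.

The closest earlier simplification is that of Cohen [7], who removed the time change by working in the weak $M_1$ topology. He treats a finite horizon and notes that the method carries over to discounted costs. He also allows state-dependent coefficients, which we do not. His proof maps the control cone into an orthant, derives tightness from growth bounds, and relies on the theory of the weak $M_1$ topology in [15], Chapter 12. As he points out, that theory absorbs part of the complexity. More recently, Sidorenko [14] combined the theorems of Helly and Prohorov in the Meyer–Zheng topology to obtain an abstract finite horizon existence theorem. There, tightness of the total variations and semicontinuity of the constraints and of the cost are hypotheses, to be verified in each model.

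The idea of the present proof is as follows. We add a point at infinity to the control cone and retain only the values of a control at rational times. These values lie in a countable product of compact spaces, so every sequence of controls is tight. We give infinite running cost to the added point and to every violation of the state constraint, and check that the cost of a path is then lower semicontinuous. A single application of the portmanteau theorem now shows that the limit of a minimizing sequence is finite, satisfies the constraint and has the least possible cost. The limit is nonanticipating because independence is preserved under weak convergence.

The individual devices are familiar. Passing through rational times is the classical proof of Helly's selection theorem. See [13] for a version of that theorem in compact ordered spaces, and [5, 6] for the use of rational times in models with transaction costs. One-point compactification is a standard tool in ergodic control [3], including the singular case [8]. The contribution here is their combination, which makes both the tightness estimate and the theory of topologies on spaces of discontinuous paths unnecessary. The only results we quote are two textbook facts on weak convergence, stated in Section 4.

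Section 2 formulates the problem and the theorem. Section 3 treats the cost of a single path, and Section 4 completes the proof. The Appendix records weaker hypotheses under which the same proof works.

Throughout, $|\cdot|$ is the Euclidean norm, $\mathbb Q_+$ is the set of nonnegative rationals, and $|\phi|_t^*\doteq\sup_{s\le t}|\phi(s)|$. RCLL means right continuous with left limits. A path $\phi$ has *increments in* $\mathcal U$ when $\phi(0)$ and all differences $\phi(t)-\phi(s)$, $s\le t$, belong to $\mathcal U$. We write $\mathcal C$ for the Polish space of continuous paths $[0,\infty)\to\mathbb R^k$, with locally uniform convergence.

**2. Setting and main result.** Let $\mathcal W\subset\mathbb R^k$ and $\mathcal U\subset\mathbb R^p$ be closed convex cones, and let $G$ be a $k\times p$ matrix such that $G\mathcal U$ meets the interior of $\mathcal W$. Suppose that, for some $\hat u_1\in\mathbb R^p$ and $a_0>0$,

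$$
u\cdot\hat u_1\ge a_0|u|,\qquad u\in\mathcal U. \tag{1}
$$

In [4] it is also assumed that $\mathcal U$ has nonempty interior, that $G$ has rank $k$, and that analogues of (1) hold for $G\mathcal U$ and $\mathcal W$. We will not need these conditions.

A *system* $\Phi=(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P,B)$ is a filtered probability space carrying a $k$-dimensional $\{\mathcal F_t\}$-Brownian motion $B$, started at $0$, with given drift $b$ and covariance $\Sigma$. The proof is the same whether or not filtrations are required to satisfy the usual conditions, since the one we construct satisfies them.

DEFINITION 2.1 (*Admissible control*). Given $w\in\mathcal W$ and a system $\Phi$, the class $\mathcal A(w,\Phi)$ of admissible controls consists of the adapted RCLL processes $U$ that, almost surely, have increments in $\mathcal U$ and satisfy

$$
W(t)\doteq w+B(t)+GU(t)\in\mathcal W,\qquad t\ge0. \tag{2}
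$$

With the convention $U(0-)=0$, the cost of $U$ is

$$
J(w,U)\doteq\mathbb E\int_0^\infty e^{-\gamma t}\ell(W(t))\,dt+\mathbb E\int_{[0,\infty)}e^{-\gamma t}h\cdot dU(t). \tag{3}
$$

Here $\gamma>0$, the vector $h\in\mathbb R^p$ satisfies $h\cdot u\ge0$ on $\mathcal U$, and $\ell:\mathcal W\to[0,\infty)$ is continuous with

$$
c_{\ell,1}|y|^{\alpha_\ell}-c_{\ell,2}\le\ell(y)\le c_{\ell,3}(|y|^{\alpha_\ell}+1),\qquad y\in\mathcal W, \tag{4}
$$

for some $\alpha_\ell\ge0$ and positive constants $c_{\ell,i}$. The value function is

$$
V(w)\doteq\inf_\Phi\ \inf_{U\in\mathcal A(w,\Phi)}J(w,U). \tag{5}
$$

It is known that $V$ is finite [1], and this is quickly checked. By scaling, choose $u_0\in\mathcal U$ so that $\mathcal W$ contains the closed unit ball centered at $Gu_0$. Since $\mathcal W$ is a convex cone, $U(t)=|B|_t^*\,u_0$ is admissible. Its cost is finite by (4), because every moment of $|B|_t^*$ grows at most polynomially in $t$.

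ASSUMPTION 2.2. (i) At least one of the following holds: $\alpha_\ell>0$; or, for some $a_1>0$, $h\cdot u\ge a_1|u|$ on $\mathcal U$.

(ii) For some $c_G>0$, $|Gu|\ge c_G|u|$ on $\mathcal U$.

We can now state the theorem, which is proved in Section 4.

THEOREM 2.3 (Budhiraja and Ross [4]). *Under Assumption* 2.2, *the infimum in* (5) *is attained for every $w\in\mathcal W$. That is, $J(w,U^*)=V(w)$ for some system $\Phi^*$ and some $U^*\in\mathcal A(w,\Phi^*)$.*

In Sections 3 and 4, $w$ is fixed and Assumption 2.2 is in force.

**3. Restriction to rational times.** The goal of this section is Proposition 3.3, which expresses the cost through a lower semicontinuous function of the Brownian path and of a point in a compact space.

Let $\bar{\mathcal U}\doteq\mathcal U\cup\{\infty\}$ be the one-point compactification of $\mathcal U$. It is compact and metrizable. Write $u\preceq v$ if either $v=\infty$, or both points are finite and $v-u\in\mathcal U$. Put $m(u)\doteq u\cdot\hat u_1$ on $\mathcal U$ and $m(\infty)\doteq\infty$. By (1), the map $m:\bar{\mathcal U}\to[0,\infty]$ is continuous and

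$$
u\preceq v,\ u\ne v\quad\Longrightarrow\quad m(u)<m(v). \tag{6}
$$

The relation $\preceq$ is also closed:

$$
u_n\preceq v_n,\ u_n\to u,\ v_n\to v\quad\Longrightarrow\quad u\preceq v. \tag{7}
$$

This is trivial if $v=\infty$. Otherwise $m(u)\le m(v)<\infty$, so both limits are finite, and $v-u\in\mathcal U$ because $\mathcal U$ is closed.

Let $\mathcal Z$ be the set of maps $z:\mathbb Q_+\to\bar{\mathcal U}$ that are *increasing*, in the sense that $z(q)\preceq z(r)$ for $q\le r$. Give it the topology of pointwise convergence. By (7), $\mathcal Z$ is closed in the countable product $\bar{\mathcal U}^{\mathbb Q_+}$, so it is compact and metrizable. The first lemma is Helly's argument in this setting.

LEMMA 3.1. (i) *Each $z\in\mathcal Z$ has a right limit $z(t+)$ at every real $t\ge0$ and a left limit $z(t-)$ at every real $t>0$. The path $t\mapsto z(t+)$ is increasing and RCLL in $\bar{\mathcal U}$, with left limits $z(t-)$.*

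(ii) *If $z_n\to z$ in $\mathcal Z$, then $z_n(t+)\to z(t+)$ for all but countably many $t$.*

PROOF. (i) Let $v$ and $v'$ be cluster points of $z(q)$ as $q\downarrow t$, $q>t$. By (7), $v\preceq z(r)$ for every rational $r>t$, and hence $v\preceq v'$. Likewise $v'\preceq v$, so $v=v'$ by (6). Since $\bar{\mathcal U}$ is compact, $z(t+)$ exists. The same argument gives $z(t-)$, and (7) shows that $t\mapsto z(t+)$ is increasing.

If $s$ lies in an open interval $I$, then $z(s+)$ lies in the closure of $z(I\cap\mathbb Q_+)$. Taking $I=(t,t+\varepsilon)$ and $I=(t-\varepsilon,t)$, we see that $z(s+)$ tends to $z(t+)$ as $s\downarrow t$ and to $z(t-)$ as $s\uparrow t$.

(ii) A nondecreasing $[0,\infty]$-valued function has at most countably many jumps. Thus $m(z(t-))=m(z(t+))$ for all but countably many $t>0$. Fix such a $t$ and let $v$ be a cluster point of $\{z_n(t+)\}$. For $q,r\in\mathbb Q_+$ with $q<t<r$, (7) gives

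$$
z_n(q)\preceq z_n(t+)\preceq z_n(r).
$$

Let $n\to\infty$ along a subsequence, and then let $q\uparrow t$ and $r\downarrow t$. By (7) again, $z(t-)\preceq v\preceq z(t+)$. Hence $m(v)=m(z(t+))$, and $v=z(t+)$ by (6). Convergence follows by compactness. $\square$

We now combine the two costs and the state constraint in one function $f:\mathbb R^k\times\bar{\mathcal U}\to[0,\infty]$:

$$
f(x,u)\doteq
\begin{cases}
\ell(w+x+Gu)+\gamma h\cdot u,&\text{if } u\ne\infty\text{ and }w+x+Gu\in\mathcal W,\\
\infty,&\text{otherwise.}
\end{cases}
$$

Assumption 2.2 is used only in the next lemma.

LEMMA 3.2. *The function $f$ is lower semicontinuous.*

PROOF. Let $(x_n,u_n)\to(x,u)$ with $f(x_n,u_n)\le c<\infty$. We must show that $f(x,u)\le c$. Put $y_n\doteq w+x_n+Gu_n\in\mathcal W$. The sequences $\ell(y_n)$ and $\gamma h\cdot u_n$ are nonnegative, so each is bounded by $c$.

If $\alpha_\ell>0$, then $\{y_n\}$ is bounded by (4). Hence $\{Gu_n\}$ is bounded, and so is $\{u_n\}$ by Assumption 2.2(ii). If $\alpha_\ell=0$, then $a_1|u_n|\le h\cdot u_n$, and again $\{u_n\}$ is bounded.

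In either case $u\ne\infty$. Since $\mathcal W$ is closed and $\ell$ is continuous, $w+x+Gu\in\mathcal W$ and $f(x,u)\le c$. $\square$

On the Polish space $\mathcal E\doteq\mathcal C\times\mathcal Z$, define

$$
F(x,z)\doteq\int_0^\infty e^{-\gamma t}f(x(t),z(t+))\,dt\in[0,\infty].
$$

The integrand is Borel in $t$ by the two lemmas.

PROPOSITION 3.3. (i) *The function $F$ is lower semicontinuous on $\mathcal E$.*

(ii) *If $F(x,z)<\infty$, then $t\mapsto z(t+)$ is an RCLL path in $\mathbb R^p$ with increments in $\mathcal U$, and $w+x(t)+Gz(t+)\in\mathcal W$ for every $t\ge0$.*

(iii) *Let $U\in\mathcal A(w,\Phi)$, and let $Z$ be a $\mathcal Z$-valued random variable such that, almost surely, $Z(t+)=U(t)$ for all $t$. Then $J(w,U)=\mathbb EF(B,Z)$.*

PROOF. (i) Let $(x_n,z_n)\to(x,z)$. By Lemmas 3.1(ii) and 3.2,

$$
f(x(t),z(t+))\le\liminf_{n\to\infty}f(x_n(t),z_n(t+))\qquad\text{for a.e. }t.
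$$

Now apply Fatou's lemma.

(ii) The set $D$ of times at which $f(x(t),z(t+))<\infty$ has full Lebesgue measure, so it is dense in $[0,\infty)$. The nondecreasing function $m(z(t+))$ is finite on $D$ and therefore locally bounded. By (1), $z(t+)$ is finite and locally bounded, and the first assertion follows from Lemma 3.1(i). The constraint holds on $D$. It extends to all $t$ by right continuity, since $\mathcal W$ is closed.

(iii) The process $h\cdot U$ is nonnegative and nondecreasing. Writing $e^{-\gamma s}=\gamma\int_s^\infty e^{-\gamma t}dt$ and using Tonelli's theorem, we get

$$
\int_{[0,\infty)}e^{-\gamma s}h\cdot dU(s)=\gamma\int_0^\infty e^{-\gamma t}h\cdot U(t)\,dt.
$$

Substitute this in (3). $\square$

**4. Existence of an optimal control.** We use two standard facts about Borel probability measures on a Polish space (see [2], Chapter 1).

- *Prohorov's theorem.* A single measure is tight, and every tight sequence has a weakly convergent subsequence.
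- *The portmanteau theorem.* If $\mu_n\Rightarrow\mu$ and $\varphi$ is lower semicontinuous with values in $[0,\infty]$, then $\int\varphi\,d\mu\le\liminf_n\int\varphi\,d\mu_n$.

Choose systems $\Phi_n$, with Brownian motions $B_n$, and controls $U_n\in\mathcal A(w,\Phi_n)$ such that $J(w,U_n)\to V(w)$. Let $Z_n$ be the restriction of $U_n$ to $\mathbb Q_+$. Almost surely, $Z_n\in\mathcal Z$ and $Z_n(t+)=U_n(t)$ for all $t$. Let $\mu_n$ be the law of $(B_n,Z_n)$ on $\mathcal E$.

The first marginal of $\mu_n$ does not depend on $n$, and $\mathcal Z$ is compact. Hence $\{\mu_n\}$ is tight, and after passing to a subsequence we have $\mu_n\Rightarrow\mathbb P^*$. By the portmanteau theorem and parts (i) and (iii) of Proposition 3.3,

$$
\mathbb E^*F\le\liminf_{n\to\infty}\int F\,d\mu_n=\lim_{n\to\infty}J(w,U_n)=V(w)<\infty. \tag{8}
$$

It remains to supply a filtration. Let $\mathcal F^*$ be the $\mathbb P^*$-completion of the Borel $\sigma$-field of $\mathcal E$, and let $\mathcal N$ be the family of its null sets. Denote the coordinates on $\mathcal E$ by $(B^*,Z^*)$. Let $H_r$ be the pair formed by their restrictions to $[0,r]$ and $\mathbb Q_+\cap[0,r]$, respectively. Each $H_r$ is a continuous map from $\mathcal E$ to a Polish space. Set

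$$
\mathcal F_t^*\doteq\bigcap_{r>t}\bigl(\sigma(H_r)\vee\mathcal N\bigr).
$$

This filtration is right continuous and complete, and both $B^*(t)$ and $Z^*(t+)$ are $\mathcal F_t^*$-measurable.

LEMMA 4.1. *$\Phi^*\doteq(\mathcal E,\mathcal F^*,\{\mathcal F_t^*\},\mathbb P^*,B^*)$ is a system.*

PROOF. The law of $B^*$ is the common law of the $B_n$. So we need only show that $B^*(t)-B^*(s)$ is independent of $\mathcal F_s^*$ for $s<t$.

Fix $r\in(s,t)$ and put $\Delta\doteq B^*(t)-B^*(r)$. Since $B_n$ and $U_n$ are adapted to a filtration for which $B_n$ is a Brownian motion, $H_r$ and $\Delta$ are independent under $\mu_n$. Thus, for bounded continuous functions $g_1$ and $g_2$,

$$
\int g_1(H_r)g_2(\Delta)\,d\mu_n=\int g_1(H_r)\,d\mu_n\int g_2(\Delta)\,d\mu_n.
$$

All three integrands are bounded and continuous on $\mathcal E$, so the identity also holds for $\mathbb P^*$. Under $\mathbb P^*$, therefore, $B^*(t)-B^*(r)$ is independent of $\sigma(H_r)\vee\mathcal N$, which contains $\mathcal F_s^*$. Let $r\downarrow s$ and use the continuity of $B^*$. $\square$

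PROOF OF THEOREM 2.3. By (8), the event $\{F=\infty\}$ belongs to $\mathcal N$. Put $U^*\doteq0$ on this event and $U^*(t)\doteq Z^*(t+)$ off it. Then $U^*$ is adapted, and $U^*\in\mathcal A(w,\Phi^*)$ by Proposition 3.3(ii). By Proposition 3.3(iii) and (8),

$$
V(w)\le J(w,U^*)=\mathbb E^*F\le V(w).\qquad\square
$$

## APPENDIX

Because no moment estimate on the minimizing sequence was used, the rate of growth of $\ell$ plays no role. The same proof gives the following result.

THEOREM A.1. *In the setting of Section* 2, *drop* (4) *and Assumption* 2.2, *and let $\ell:\mathcal W\to[0,\infty)$ be merely lower semicontinuous. Suppose that one of the following holds:*

(a) *$h\cdot u>0$ for every nonzero $u\in\mathcal U$;*

(b) *$\ell(y)\to\infty$ as $|y|\to\infty$, and $|Gu|+h\cdot u>0$ for every nonzero $u\in\mathcal U$.*

*Then the infimum in* (5) *is attained for every $w\in\mathcal W$.*

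PROOF. If $V(w)=\infty$, the admissible control exhibited after (5) is optimal. Otherwise, only Lemma 3.2 has to be checked. In its proof, $\{h\cdot u_n\}$ is bounded, and in case (b) so is $\{Gu_n\}$. A continuous function on $\mathcal U$ that is positively homogeneous of degree one, and positive away from $0$, is at least a positive multiple of $|u|$. Hence $\{u_n\}$ is bounded in both cases. The last step of that proof needs only lower semicontinuity of $\ell$. $\square$
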